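# Equivalence of attractive and repulsive bosonic Josephson junctions beyond the Bose-Hubbard model: Full-Hamiltonian results for any number of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the full many-body dynamics of a one-dimensional bosonic Josephson junction depends on the sign of the interaction. For every deep symmetric double well with a gap above its lowest doublet, we prove that this dynamics follows a two-site Bose-Hubbard model with renormalized parameters. The error is uniform in the number of bosons and of second order in the tunneling and interaction energies, which is optimal up to logarithms. Consequently, attractive and repulsive junctions remain equivalent beyond leading order, provided their inverse couplings add up to a specific constant and time is rescaled. For couplings of equal magnitude we obtain the leading difference between the two junctions, with closed-form coefficients for harmonic wells.

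---

Interacting bosons tunneling in a double well are a standard setting for the study of many-body dynamics [1,2]. Sakmann, Streltsov, Alon, and Cederbaum [3] proved that the two-site Bose-Hubbard model gives the same survival probability and occupation numbers for interactions $U$ and $-U$. They also found numerically, for twenty bosons in one trap, that the full Hamiltonian distinguishes the two signs. The symmetry is now understood for large classes of Hubbard models [4–6].

Corrections to the model have been proposed and tested, notably density-dependent tunneling [7,8], a reduced on-site interaction [9], and effective three-body forces [10,11]. Rigorous two-mode reductions exist for the nonlinear Schrödinger equation [12] and for the repulsive many-body ground state at large particle number [13]. We know of no error bound for the corrected many-body dynamics that holds uniformly in the particle number.

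In this work we prove such a bound and use it to compare attraction with repulsion. Our main result is that the equivalence of Ref. [3] survives the leading corrections from the full Hamiltonian, but pairs couplings of *unequal* magnitude. We also derive the size and initial sign of the difference at equal magnitudes.

We start from the Hamiltonian of $N\ge2$ bosons in dimensionless units,

$$
H=\sum_{j}h(x_j)+\lambda\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x). \tag{1}
$$

The potential is continuous, even, nonnegative, and tends to infinity. The lowest eigenfunctions of $h$ are $\phi_g>0$ and $\phi_u$, the latter taken positive for $x>0$. Their energies are $\bar E\mp J$, and the Wannier functions are $\phi_{R,L}=(\phi_g\pm\phi_u)/\sqrt2$.

We assume that $\bar E\le E_0$ and that all other levels lie above $\bar E+\Delta$. Positive constants $C$ and $c$ depend only on $E_0$ and $\Delta$, never on $N$. We put

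$$
\varepsilon=J+N|\lambda|,\qquad \ell=\ln(1/J),
$$

and require $J\le c$ and $\varepsilon\ell\le c$. The bosons start in $|N,0\rangle=\phi_L^{\otimes N}$.

Let $I_4=\int\phi_L^4$, $I_3=\int\phi_L^3\phi_R$, and $I_2=\int\phi_L^2\phi_R^2$. The Bose-Hubbard Hamiltonian is

$$
H_{BH}(J,U)=-J(b_L^\dagger b_R+b_R^\dagger b_L)+\frac U2\sum_{a=L,R}n_a(n_a-1),\qquad U=\lambda I_4 .
$$

We denote its prediction for $\langle n_L\rangle/N$ by $\mathcal P(t;J,U)$. Complex conjugation combined with $b_R\to-b_R$ shows that $\mathcal P$ and the occupation numbers are even in $U$ [3].

Let $p$ project onto $\phi_L,\phi_R$, and put $q=1-p$, $k=(h-\bar E)q$, and $G=q/k$. For a set $Z$ of particles write

$$
P_Z=\prod_{j\in Z}p_j,\qquad Q_Z=1-P_Z,\qquad k_Z=\sum_{j\in Z}k_j,\qquad G_Z=Q_Z/k_Z .
$$

For a pair $Z$, $\delta_Z$ is its contact interaction. Define

$$
\beta_2=\langle\phi_L\otimes\phi_L|\delta_{12}G_{12}\delta_{12}|\phi_L\otimes\phi_L\rangle,\qquad \beta_3=\langle\phi_L^3|G|\phi_L^3\rangle,
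$$

and the renormalized parameters

$$
J_*=J(1+\alpha\lambda),\quad U_*=U(1-\beta\lambda),\qquad
\alpha=-\frac{(N-1)I_3}{J},\quad \beta=\frac{\beta_2+3(N-2)\beta_3}{I_4}. \tag{2}
$$

Our first result concerns the exact reduced density matrices $\rho^{(n)}$, normalized to one. **For all $n\le N$, $t\ge0$, and either sign of $\lambda$,**

$$
\big\|P_{1\dots n}\,\rho^{(n)}(t)\,P_{1\dots n}-\rho^{(n)}_{BH}(t;J_*,U_*)\big\|_1\le n^2\mathcal E(t),\qquad
\mathcal E(t)=C(\varepsilon\ell)^2e^{C\varepsilon t}. \tag{3}
$$

The occupation numbers, i.e., the ordered eigenvalues of $\rho^{(1)}$, differ from those of $H_{BH}(J_*,U_*)$ by at most $\mathcal E(t)$. The survival probability $p_L=\int_{-\infty}^0\rho^{(1)}(x,x)\,dx$ obeys

$$
\big|p_L(t;\lambda)-\eta-(1-2\eta)\mathcal P(t;J_*,U_*)\big|\le\mathcal E_1(t),\qquad
\mathcal E_1(t)=\mathcal E(t)+C\varepsilon\sqrt J\,(1+\varepsilon t), \tag{4}
$$

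where $\eta=\int_0^\infty\phi_L^2\le J/\Delta$. At fixed $NU/J$ these bounds cover a number of Rabi periods that grows like $\ln(1/J)$. The proof has four steps.

*In the first step* we show that the gap alone localizes the Wannier functions. Put $D=(1+k)^{1/2}$. Since $V\ge0$,

$$
\|\varphi\|_\infty^2\le\|\varphi\|\,\|\varphi'\|\le C\|D\varphi\|^2. \tag{5}
$$

In particular $|\phi_{L,R}|\le C$. Let $\Pi_\tau=e^{-\tau(h-\bar E)}$ and $\Gamma_\tau=q\Pi_\tau$. The kernel of $\Pi_\tau$ lies between $0$ and $e^{\bar E\tau}(2\pi\tau)^{-1/2}$. Using this for $\tau\le1$ and (5) for $\tau\ge1$ gives

$$
|\Gamma_\tau(x,y)|\le C(1+\tau^{-1/2})e^{-\Delta\tau}. \tag{6}
$$

Let $f=\max(-\phi_L,0)$, let $\tilde f$ be its mirror image, and put $\nu=\|f\|^2$ and $\mu=\langle\phi_R,f\rangle$. Because $\phi_L+\phi_R>0$, we have $\mu\ge\nu$. Also $pf=-\nu\phi_L+\mu\phi_R$, so $\mu^2+\nu^2\le\nu$. Positivity of $\Pi_\tau$ yields

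$$
0\le\langle\tilde f,\Pi_\tau f\rangle\le-2\mu\nu\cosh J\tau+\nu\sinh J\tau+\nu e^{-\Delta\tau}.
$$

Choosing $\tau=\tau_0\equiv\ell/\Delta$ gives $\mu\le CJ\ell$. The product $F=\phi_L\phi_R$ has zero integral, so $\|F\|_1=4\mu\le CJ\ell$.

From $(h-\bar E)\phi_L=-J\phi_R$ we get $\langle f,(h-\bar E)f\rangle=J\mu$. Hence $\|Df\|^2\le C(\mu^2+J\mu)$. By (5), both $\|f\|$ and $\|f\|_\infty$ are at most $CJ\ell$, and so $F\ge-CJ\ell$.

To bound $F$ from above, consider $\mathcal W=\phi_L\phi_R'-\phi_L'\phi_R$. It satisfies $\mathcal W'=2J(\phi_L^2-\phi_R^2)$, so $|\mathcal W|\le2J$. Since $4F\phi_L'\phi_R'=F'^2-\mathcal W^2$, wherever $F>J$ we have

$$
F''=2\phi_L'\phi_R'+4(V-\bar E)F+2J(\phi_L^2+\phi_R^2)\ge-(2+4E_0)F .
$$

If $\max F>2J$, then $F$ therefore exceeds half its maximum on an interval of length $c$. This forces $\max F\le C\|F\|_1$. Altogether,

$$
|I_3|\le CJ\ell,\qquad I_2=\|F\|^2\le C(J\ell)^2. \tag{7}
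$$

Now insert $|\phi_L|=\phi_L+2f$, $|\phi_R|=\phi_R+2\tilde f$, and the kernel inequality $|\Gamma_\tau|\le\Pi_\tau+|p\Pi_\tau|$. For $\tau\le\tau_0$ this gives

$$
\iint|\phi_L(x)\Gamma_\tau(x,y)\phi_R(y)|\le C\big(J\tau+\|f\|+\|F\|_1\big)\le CJ\ell .
$$

For $a,b\in\{L,R\}$ we have the representations

$$
\begin{aligned}
\langle\phi_a^3|G|\phi_b^3\rangle&=\int_0^\infty\! d\tau\iint\phi_a^3(x)\,\Gamma_\tau(x,y)\,\phi_b^3(y),\\
\langle\phi_a^{\otimes2}|\delta_{12}G_{12}\delta_{12}|\phi_b^{\otimes2}\rangle&=\int_0^\infty\! d\tau\iint\phi_a^2(x)\,\Gamma_\tau(x,y)\,[2p(x,y)+\Gamma_\tau(x,y)]\,\phi_b^2(y).
\end{aligned}\tag{8}
$$

Splitting the integrals at $\tau_0$ and using (6), we find that both are $O(J\ell^2)$ for $a\ne b$.

Two further facts follow from the gap in the even sector. First, $|\phi_u|$ has energy $\bar E+J$, so $2J\ge\Delta(1-\langle\phi_g,|\phi_u|\rangle^2)\ge2\Delta\eta$. Second, the trial function $(|x|-\langle|x|\rangle)\phi_g$ shows that the variance of $|x|$ in $\phi_g^2$ is at most $1/(2\Delta)$. Half the mass of $\phi_g^2$ thus lies in a set of length $C$, whence $I_4\ge c$. In particular,

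$$
|\alpha\lambda|\le C\varepsilon\ell,\qquad|\beta\lambda|\le C\varepsilon .
$$

*In the second step* we control how strongly an evolving observable depends on one or two given particles. This adapts the commutator method of Erdős and Schlein [14].

Let $\mathbb E_jA$ be the partial expectation $\langle\phi_L|A|\phi_L\rangle_j$, tensored with the identity on particle $j$. These maps are commuting contractions. Put $\partial_j=1-\mathbb E_j$ and $\partial_Z=1-\prod_{j\in Z}\mathbb E_j$. For permutation-symmetric $A$ define

$$
L_1=N\|\partial_1A\|,\qquad L_2=N^2\|\partial_1\partial_2A\|.
$$

If $X$ and $X'$ act on disjoint sets $Z$ and $Z'$, telescoping gives

$$
\begin{aligned}
[X,A]&=[X,\partial_ZA], &\|\partial_ZA\|&\le|Z|L_1/N,\\
[X,[X',A]]&=[X,[X',\partial_Z\partial_{Z'}A]], &\|\partial_Z\partial_{Z'}A\|&\le|Z||Z'|L_2/N^2 .
\end{aligned}\tag{9}
$$

We say that a symmetric sum $K=\sum_{1\le|Z|\le3}K_Z$ has *strength* $y$ if each $K_Z=P_ZK_ZP_Z$ acts only on $Z$ and $\|K_Z\|\le yN^{1-|Z|}$. The terms containing one given particle then have total norm at most $Cy$. Those containing two given particles have total norm at most $Cy/N$. By (9),

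$$
\|[K,A]\|\le CyL_1,\qquad L_1([K,A])\le Cy(L_1+L_2). \tag{10}
$$

Let $A(t)=e^{iKt}Oe^{-iKt}$ with $K$ Hermitian. In the equation for $\partial_1A$, terms of $K$ not containing particle 1 only generate a unitary conjugation. The remaining terms give $\dot L_1\le CyL_1$.

In the equation for $\partial_1\partial_2A$, a term containing 1 but not 2 contributes $\partial_1[K_Z,\partial_2A]$, of norm at most $C\|K_Z\|L_2/N^2$. A term containing both contributes at most $C\|K_Z\|L_1/N$. Thus $\dot L_2\le Cy(L_1+L_2)$.

We take $O=\binom Nn^{-1}\sum_{|Z|=n}o_Z$, with $o_Z=P_Zo_ZP_Z$ symmetric, Hermitian, and of norm at most one. Then

$$
L\equiv L_1+L_2\le6n^2e^{Cyt}. \tag{11}
$$

Suppose a generator of strength $C\varepsilon$ is perturbed by a term of strength $y\le C\varepsilon$. Duhamel's formula and (10) give

$$
\|\text{change of }A(t)\|\le Cn^2\,yt\,e^{C\varepsilon t}. \tag{12}
$$

Applying the formula twice bounds the remainder after the linear term by $Cn^2(yt)^2e^{C\varepsilon t}$. All operators $A(t)$ and $\partial_ZA(t)$ commute with every $k_j$ and $p_j$.

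*In the third step* we eliminate the higher bands. We use the Schrieffer-Wolff generator [15] to correct the observable rather than the state, and we estimate errors one particle at a time, as in Pickl's counting method [16]. Write

$$
H-N\bar E=H_0+T+\lambda W,\qquad H_0=\sum_jk_j,\qquad W=\sum_Z\delta_Z,
$$

where $T$ is the hopping term. Define $W_P=\sum_ZP_Z\delta_ZP_Z$, $W_Q=\sum_ZQ_Z\delta_ZQ_Z$, and $K_1=T+\lambda W_P$. Finally, let

$$
S=\sum_Zs_Z,\qquad s_Z=G_Z\delta_ZP_Z-P_Z\delta_ZG_Z .
$$

Then $W=W_P+[H_0,S]+W_Q$.

For a set $Y$ put $D_Y=(1+k_Y)^{1/2}$, and call $\|D_Y^{-1}XD_Y^{-1}\|$ the *size* of a quadratic form $X$. By (5), $\delta_Z$ has size at most $C$ when $Z\subset Y$. It follows that $D_Zs_ZD_Z$ is bounded by $C$, and hence so are $D_Y^{\pm1}s_ZD_Y^{\mp1}$. The operators differentiated below, and their adjoints, therefore preserve the form domain of $H$. All commutator identities hold as forms.

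Let $\zeta^2=\langle k_1\rangle$ in the exact state $\Psi$. Since $\|D_YP_Y\Psi\|\le1$ and $\|D_YQ_Y\Psi\|\le C\zeta$ for $|Y|\le5$,

$$
|\langle X-P_YXP_Y\rangle|\le C(\zeta+\zeta^2)\,\mathrm{size}(X),\qquad
|\langle Q_YXQ_Y\rangle|\le C\zeta^2\,\mathrm{size}(X). \tag{13}
$$

Energy conservation reads

$$
N\zeta^2=\langle K_1\rangle_0-\langle K_1\rangle_t-\lambda\langle W-W_P\rangle_t .
$$

Since $\|K_1\|\le C\varepsilon N$, (13) gives $\zeta^2\le C\varepsilon(1+\zeta+\zeta^2)$, so $\zeta\le1$. Moreover $\|\partial_jK_1\|\le C\varepsilon$, so (9) and (13) give

$$
\Big|\frac d{dt}\langle K_1\rangle\Big|=\big|\lambda\langle[W-W_P,K_1]\rangle\big|\le C\varepsilon^2N\zeta .
$$

Inserting this in the energy balance and taking the supremum over earlier times, we obtain

$$
\zeta(t)\le C\varepsilon(1+\varepsilon t). \tag{14}
$$

The effective generator is

$$
K=K_1-\lambda^2M,\qquad M=\sum_{Z,Z'}m_{ZZ'},\qquad m_{ZZ'}=P_Y\delta_ZG_Y\delta_{Z'}P_Y,\qquad Y=Z\cup Z'.
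$$

The sum runs over ordered pairs of pairs. We have $\|m_{ZZ'}\|\le C$, and $m_{ZZ'}=0$ for disjoint pairs. Thus $\lambda^2M$ has strength $C\varepsilon^2$ and $K$ has strength $C\varepsilon$.

Fix $t$, and set $A=e^{iK(t-\tau)}Oe^{-iK(t-\tau)}$ and $B=[S,A]$. Since $[H_0,B]=[[H_0,S],A]$, the band-changing terms of first order cancel:

$$
-i\frac d{d\tau}\langle A-\lambda B\rangle_\tau=\lambda\langle[W_Q,A]\rangle-\lambda\langle[T,B]\rangle+\lambda\langle[S,[K,A]]\rangle-\lambda^2\big\langle[W,B]-[M,A]\big\rangle. \tag{15}
$$

The first term is at most $C\varepsilon L\zeta^2$, by (9) and (13).

We expand the other terms into double commutators, and in each we take $Y$ to be the union of the two particle sets. By (9), overlapping sets carry a factor $L_1/N$ and disjoint sets a factor $L_2/N^2$. The sizes in $\lambda[T,B]$, $\lambda[S,[K,A]]$, and $\lambda^2[W,B]$ therefore sum to at most $C\varepsilon^2L$. By (13), replacing each summand $X$ by $P_YXP_Y$ costs at most $C\varepsilon^2L\zeta$ in total.

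For the second and third terms of (15) the replacement gives zero, because $P_Ys_ZP_Y=0$ and the other factors commute with $P_Y$. For the fourth, use $s_{Z'}P_Y=G_Y\delta_{Z'}P_Y$ to get

$$
\begin{aligned}
P_Y[\delta_Z,[s_{Z'},A]]P_Y={}&m_{ZZ'}A-Am_{Z'Z}\\
&-P_Y\delta_ZAG_Y\delta_{Z'}P_Y+P_Y\delta_{Z'}G_YA\delta_ZP_Y .
\end{aligned}
$$

The last two terms cancel on summing over $Z,Z'$, because $A$ commutes with $G_Y$. The first two sum to $[M,A]$.

The right side of (15) is thus at most $CL(\varepsilon\zeta^2+\varepsilon^2\zeta)$ in modulus. Likewise $|\lambda\langle B\rangle|\le C\varepsilon L\zeta$. Integrating and using (11) and (14), we arrive at

$$
\big|\langle O\rangle_t-\langle N,0|e^{iKt}Oe^{-iKt}|N,0\rangle\big|\le Cn^2\varepsilon^2e^{C\varepsilon t}. \tag{16}
$$

*In the fourth step* we identify $K$ with a Bose-Hubbard Hamiltonian. The $I_3$ terms of $W_P$ add up to $I_3(N-1)(b_L^\dagger b_R+b_R^\dagger b_L)$, which turns $J$ into $J_*$. The three-body matrix elements of $M$ are

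$$
\langle abc|m_{12,13}|a'b'c'\rangle=\langle\phi_a\phi_b\phi_{b'}|G|\phi_{a'}\phi_c\phi_{c'}\rangle .
$$

Any two- or three-body element of $M$ containing a factor $\phi_L\phi_R$ is $O(\|F\|)=O(J\ell)$. The elements (8) with $a\neq b$ are $O(J\ell^2)$. We drop all of these, together with the $I_2$ terms of $W_P$. By (7), the dropped part of $K$ has strength at most $C\varepsilon(\varepsilon\ell)^2$, and by (12) it contributes at most $n^2\mathcal E(t)$.

What remains of $M$ is

$$
\sum_a\Big[\tfrac12\beta_2\,n_a(n_a-1)+\beta_3\,n_a(n_a-1)(n_a-2)\Big].
$$

For two sites with $n_L+n_R=N$, the three-body term is a two-body term:

$$
\sum_an_a(n_a-1)(n_a-2)=\tfrac32(N-2)\sum_an_a(n_a-1)-\tfrac12N(N-1)(N-2). \tag{17}
$$

This turns $U$ into $U_*$. Taking the supremum over $o$ proves (3).

For the occupation numbers, write $\rho=\rho^{(1)}$ as $\rho^{1/2}p\rho^{1/2}+\rho^{1/2}q\rho^{1/2}$. The first term has the nonzero eigenvalues of $p\rho p$, and the second has trace at most $\zeta^2/\Delta$. Weyl's inequality gives the claim.

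For (4), let $\chi$ be the indicator of $x<0$. Then $p\chi p=(1-\eta)|\phi_L\rangle\langle\phi_L|+\eta|\phi_R\rangle\langle\phi_R|$ and $\|q\chi p\|\le\sqrt{2\eta}$. The remaining blocks of $\chi$ thus contribute at most $C(\sqrt J\zeta+\zeta^2)$. This completes the first proof.

We turn to the comparison of attraction and repulsion. Given $\lambda\ne0$, define a coupling $\lambda'$ of opposite sign and a time $t'$ by

$$
\boxed{\ \frac1\lambda+\frac1{\lambda'}=-2(\alpha+\beta),\qquad(1+\alpha\lambda')\,t'=(1+\alpha\lambda)\,t .\ } \tag{18}
$$

Our second result is that **the full-Hamiltonian junctions $(\lambda,t)$ and $(\lambda',t')$ have the same Wannier populations and occupation numbers up to $\mathcal E(t)$, and the same survival probability up to $\mathcal E_1(t)$.**

Indeed, (2) gives

$$
\frac{U_*}{J_*}=\frac{I_4}{J}\,\frac{1+O(\varepsilon^2\ell^2)}{\lambda^{-1}+\alpha+\beta}.
$$

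The first relation in (18) reverses the sign of the denominator, and the second makes $J_*t$ equal for the two junctions. By (12), the remaining mismatch in $|U_*|t$ contributes at most $\mathcal E(t)$. The Bose-Hubbard symmetry and the first result finish the second proof.

For equal magnitudes, evenness in $U$ allows us to compare the parameters $\big(J(1\pm\alpha\lambda),U(1\mp\beta\lambda)\big)$. They differ from $(J,U)$ by a perturbation of strength $C\varepsilon^2\ell$. The remainder estimate after (12) then gives our third result:

$$
p_L(t;-\lambda)-p_L(t;\lambda)=-2\lambda\big(\alpha J\partial_J-\beta U\partial_U\big)\mathcal P(t;J,U)+O(\mathcal E_1). \tag{19}
$$

To make these findings explicit, we consider harmonic wells as in Ref. [3]. Let $V=\frac12(|x|-d)^2$ for $|x|\ge\frac12$, with any even continuous connection satisfying $V\ge\frac12(d-\frac12)^2$ in between. We show that, as $d\to\infty$,

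$$
-\frac{I_3}{JI_4}=\ln\frac d{\sqrt2}+\frac\gamma2+o(1),\qquad
\frac{\beta_2}{I_4^2}\to\ln2,\qquad\frac{\beta_3}{I_4^2}\to\ln(8-4\sqrt3), \tag{20}
$$

where $\gamma$ is Euler's constant. The last two limits are single-trap coefficients of the kind computed in Refs. [10,17].

Work on $x>0$ with $g=\sqrt2\phi_g$, $u=\sqrt2\phi_u$, $\xi=x-d$, and $\psi=\pi^{-1/4}e^{-\xi^2/2}$. IMS localization [18], with a partition of unity varying on $[d/3,2d/3]$, places the second level of each parity above $\frac32-O(d^{-2})$.

Cut $\psi$ off smoothly on $[\frac12,1]$ and use it as a trial function. Temple's inequality [19] then gives

$$
|E_{g,u}-\tfrac12|\le Cd^2e^{-(d-1)^2},
$$

and the gap makes $\|g-\psi\|$ and $\|u-\psi\|$ exponentially small. Our assumptions therefore hold, $J\to0$, and $I_4\to(2\pi)^{-1/2}$.

The ratio $r=u/g$ is increasing. With $r_0=r(d)$, the Wronskian of $g$ and $u$ gives

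$$
r-r_0=4J\Phi,\qquad\Phi(x)=\int_d^x\frac{dy}{g(y)^2}\int_y^\infty gu .
$$

Now use $8I_3=\int g^4(1-r^4)$ and $\int g^2(1-r^2)=0$. Eliminating $1-r_0^2$ yields the exact identity

$$
\frac{2I_3}J=\int g^2(r+r_0)\Phi\int g^4(1+r^2)-\int g^4(1+r^2)(r+r_0)\Phi. \tag{21}
$$

Here $\int g^4(1+r^2)$ equals $2I_4$ up to an exponentially small error. We estimate the other integrals on three intervals.

On $[2,d]$ we have $(g/\psi)'=(2E_g-1)\psi^{-2}\int_x^\infty g\psi=O(d^2e^{-2d})$, and similarly for $u$. Hence $g/\psi$ and $u/\psi$ equal $1+O(e^{-d})$.

On $[d,\infty)$, $g$ and $u$ are parabolic cylinder functions whose index tends to zero. They converge to $\psi$ and lie between $c\psi/(1+\xi)$ and $C(1+\xi)\psi$ [20], so dominated convergence applies.

On $[0,2]$ we have $g''\ge\kappa^2g$ with $\kappa=d-3$, and $g'(0)=0$. Thus $g'/g\ge\kappa\tanh\kappa x$, which gives $g(x)^2\int_x^2g^{-2}\le1/\kappa$. Also $g(2)^2\int_2^dg^{-2}\le C/d$ and $0\le r\le2$. This interval contributes $O(1/d)$.

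Up to $o(1)$, we may therefore replace $g$ by $\psi$, $r$ and $r_0$ by 1, and $\Phi$ by

$$
\Phi_\infty(\xi)=\int_0^\infty e^{-s^2}\big(1-e^{-2\xi s}\big)\frac{ds}{2s}.
$$

With $\mathcal N(z)=\int_{-\infty}^z\psi^2d\xi$, Gaussian integration gives

$$
\int_{-d}^\infty\psi^2\Phi_\infty\,d\xi=\int_0^\infty\big[e^{-s^2}\mathcal N(d)-\mathcal N(d-s)\big]\frac{ds}{2s}=-\frac{\ln d}2-\frac\gamma4+o(1),
$$

$$
\sqrt{2\pi}\int_{-\infty}^\infty\psi^4\Phi_\infty\,d\xi=\int_0^\infty\big(e^{-s^2}-e^{-s^2/2}\big)\frac{ds}{2s}=-\frac{\ln2}4 .
$$

Substitution in (21) proves the first formula of (20).

For the other two, the Feynman-Kac formula shows that $\Pi_\tau$, centered on one well, converges pointwise to the oscillator kernel. The $\tau$-integrands in (8) with $a=b$ are dominated by $C(1+\tau^{-1/2})e^{-\Delta\tau}$. Mehler's formula gives their limits as

$$
\frac1{2\pi}\Big[(1-ze^{-2\tau})^{-1/2}-1\Big],
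$$

with $z=1$ for $\beta_2$ and $z=\frac14$ for $\beta_3$. The $\tau$-integral is $(2\pi)^{-1}\ln[2/(1+\sqrt{1-z})]$, which completes (20).

We now examine the physical content of these formulas. The function $\mathcal P$ depends on time only through $\theta=Jt$ and $v=NUt$. Fix $\theta$ and $\Lambda=NU/J>0$. Then (19) and (20) give, uniformly in $N$,

$$
\begin{aligned}
p_L(t;-\lambda)-p_L(t;\lambda)={}&-2U(N-1)\Big(\ln\frac d{\sqrt2}+\frac\gamma2\Big)\theta\,\partial_\theta\mathcal P\\
&+2U\big[\ln2+3(N-2)\ln(8-4\sqrt3)\big]v\,\partial_v\mathcal P+o(J).
\end{aligned}\tag{22}
$$

Repulsion speeds up tunneling and attraction slows it down. Virtual excitations weaken the repulsion and strengthen the attraction. The first effect dominates by a factor of order $\ln d$.

The initial sign of (22) can also be determined. The $m$-fold commutator of $H_{BH}$ with $n_L/N$ has norm at most $m!\,[C(|J|+N|U|)]^m$, since each commutator adds at most one particle. Hence $\mathcal P$ is analytic and bounded in a complex neighborhood of $\theta=v=0$ that does not depend on $N$.

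It is even in each variable, equals 1 at $\theta=0$, and equals $\cos^2\theta$ at $v=0$. Therefore

$$
\theta\partial_\theta\mathcal P=-\theta\sin2\theta+O(\theta^2v^2).
$$

For every $\Lambda>0$, every sufficiently small fixed $\theta>0$, and large $d$, the difference (22) is thus positive and of exact order $J\ln d$. Attractive bosons initially survive longer for every $N$, as observed for $N=20$ in Ref. [3]. This difference is much larger than the error $O(J^{3/2})$ left in the survival probability by the pairing (18).

The ordering does not persist. For bounded $\theta$, the second-order Duhamel bound gives $\partial_\theta\mathcal P=-\sin2\theta+O(v)$. For fixed $\theta\in(\pi/2,\pi)$, small $\Lambda$, and large $d$, the repulsive junction therefore has the larger survival probability.

The harmonic wells also show that the order of (3) is optimal. Keep $\Lambda$ fixed and let $w=G\phi_L^3$. Then $\|w\|\ge c$, because $\beta_3\ge c$. For $0\le\tau\le t\le2/\Delta$, consider the operator $X=|\phi_L\rangle\langle e^{-ik(\tau-t)}w|$ on particle 1.

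Its explicit time dependence cancels its commutator with $H_0$, and hopping contributes $O(J\zeta)$. By (3), each particle is in $\phi_L$ up to an amplitude $O(\varepsilon\ell)$. Using (13) on the interaction term, we find

$$
\frac d{d\tau}\langle X\rangle=-i\lambda(N-1)\langle e^{-ik(\tau-t)}w,\phi_L^3\rangle+O(\varepsilon^2\ell),
$$

and so

$$
\langle X\rangle_t=-\lambda(N-1)\langle w,(1-e^{-ikt})w\rangle+O(\varepsilon^2\ell).
$$

On the range of $q$, the average of $1-\cos kt$ over $t\in[0,2/\Delta]$ is at least $\frac12$. Since $|\langle X\rangle|^2\le\|w\|^2\langle q_1\rangle$, at some such time $\langle q_1\rangle\ge c(N\lambda)^2$. The trace of $p\rho^{(1)}p$ is $1-\langle q_1\rangle$. No normalized two-mode state can therefore improve (3) by more than the factor $\ell^2$.

To summarize, a deep symmetric junction follows the renormalized Bose-Hubbard model (2) with a second-order error, uniformly in the number of bosons. The leading violation of the attractive-repulsive symmetry is given by (19), and it is removed by the change of coupling and time (18). These results are asymptotic. We have not estimated the constants, and we make no quantitative claim for the moderate separation $d=2$ used in Ref. [3].

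Looking ahead, the second and third steps of the proof use only the gap, the bound (5), and the narrowness of the lowest band. The identity (17), however, is special to two sites. With three or more wells the induced three-body interaction cannot be absorbed into $U$. Whether another pairing of attraction with repulsion exists there, and whether (18) can be continued to the next order for two wells, remain open questions.

**References**

[1] G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[3] K. Sakmann, A. I. Streltsov, O. E. Alon, and L. S. Cederbaum, arXiv:0911.4661.

[4] R. Mosseri, arXiv:cond-mat/0012432.

[5] U. Schneider *et al.*, Nat. Phys. **8**, 213 (2012).

[6] J. Yu, N. Sun, and H. Zhai, arXiv:1708.08070.

[7] D. Ananikian and T. Bergeman, Phys. Rev. A **73**, 013604 (2006).

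[8] G. Spagnolli *et al.*, arXiv:1703.02370.

[9] D. M. Jezek, P. Capuzzi, and H. M. Cataldo, arXiv:1305.5280.

[10] P. R. Johnson, E. Tiesinga, J. V. Porto, and C. J. Williams, arXiv:0812.1387.

[11] J. Dobrzyniecki, X. Li, A. E. B. Nielsen, and T. Sowiński, arXiv:1711.05100.

[12] A. Sacchetti, arXiv:math-ph/0212024; D. Bambusi and A. Sacchetti, arXiv:math-ph/0609083.

[13] A. Olgiati, N. Rougerie, and D. Spehner, arXiv:2101.08690.

[14] L. Erdős and B. Schlein, arXiv:0804.3774.

[15] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[17] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[18] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Theorem 3.2.

[19] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, New York, 1978), Theorem XIII.5.

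[20] *NIST Digital Library of Mathematical Functions*, Sec. 12.9.
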